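\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\bp}{{b^+}}
\newcommand{\bm}{{b^-}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Theta lifts and shortest vectors]
{Theta lifts to indefinite orthogonal groups and shortest lattice vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

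\begin{document}

\begin{abstract}
Miyazaki and Saito \cite{MS} computed the Fourier expansions of the theta
liftings of holomorphic cusp forms to $\OO(\bp,\bm)$, and proved that the
liftings are square integrable apart from one exception on $\OO(3,1)$.
We give simpler proofs of both theorems.
The expansion is read off from a Fourier series on a two-dimensional torus.
The square integrability follows by induction from the expansion at a shortest
vector of the lattice, with no use of cuspidal supports or of Langlands'
criterion. We also verify directly that the liftings generate the
cohomological representation described by Howe and Tan.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an even lattice of signature $(\bp,\bm)$ with $\bp\bm>1$, and let
$f$ be a holomorphic cusp form of weight $\nu=k+\frac{\bp-\bm}{2}>\frac32$ for
the Weil representation of $L$.
Pairing $f$ with Borcherds' theta series \cite{Bo} for the harmonic polynomials
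of degree $k$ on $\R^{\bp}$ gives a vector-valued automorphic form
$\vartheta_L(f)$ on $\OO(L_\R)$.
For $\bp=2$ this is the lifting of Oda \cite{Od} and of Rallis and Schiffmann
\cite{RS}. Miyazaki and Saito \cite{MS} treated all signatures, and their two
main results are the following.
\begin{itemize}
\item At a primitive isotropic vector $z\in L$, the form $\vartheta_L(f)$ has
an explicit Fourier expansion in $K$-Bessel functions. Its constant term is a
lifting $\vartheta_{L_1}(f_{L_1})$ for a lattice $L_1$ of signature
$(\bp-1,\bm-1)$ \cite[Theorem 5.4]{MS}.
\item The form $\vartheta_L(f)$ is square integrable, unless the signature is
$(3,1)$ and some $\vartheta_{L_1}(f_{L_1})$ is nonzero \cite[Theorem 6.4]{MS}.
\end{itemize}
We will prove them as Theorems \ref{fourier} and \ref{square}. One exponent in
the printed form of the first has to be corrected, see Remark \ref{compare}.

The expansion is obtained in \cite{MS} by lifting Poincar\'e series, and then
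following Borcherds' reduction of the theta series to $L_1$
\cite[Section 5]{Bo}. That reduction writes out a term for every
$(c,d)\in\Z^2$, and needs a transformation law for a family of twists of $f$.
One can instead pass to the mixed model of the Weil representation, as is done
for related liftings by Kudla \cite{Ku} and by Li, Zhang and Zuffetti
\cite{LZZ}. Our unfolding is the same as theirs, but we reach it more quickly.
The terms indexed by $(c,d)$ are the Fourier coefficients of the integrand as a
function of the two theta characteristics along $z$. The ordinary
transformation formula therefore already says that $\SL_2(\Z)$ permutes them,
and only those with $c=0$ need to be computed.
The Poincar\'e series are replaced by Stokes' theorem.

The larger saving is in the square integrability. The proof in \cite{MS}
computes the constant terms along all $\Q$-parabolic subgroups, checks
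Langlands' criterion \cite[Lemma I.4.11]{MW} on their exponents, and then
examines several small groups one at a time. The general theory of the theta
correspondence takes the same route, starting from Rallis' formula \cite{Ra}
for the constant terms. See \cite{Ga}, and also \cite[Proposition 10.1]{Ya},
which Kim and Yamauchi \cite{KY} apply to $\mathrm{SO}(3,n+1)$.
Another route, taken in \cite{BF} for the Kudla--Millson lift, is Weil's
convergence criterion \cite{We}. It applies only when the rank of $L$ exceeds
its Witt index by more than $3$.

We use only the stabilizers of isotropic lines. If $g^{-1}L$ has a shortest
vector $g^{-1}z$ of length $1/Y<1$, then $z$ is isotropic, and we expand at
this $z$. Hermite's classical inequality and a packing estimate show that the
nonconstant terms have a bounded sum, wherever the component
$g_1\in\OO((L_1)_\R)$ of $g$ may lie. Thus
\[
|\vartheta_L(f)(g)|\ll 1+Y\,|\vartheta_{L_1}(f_{L_1})(g_1)|,
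\]
and one integration in $Y$ passes from $L$ to $L_1$.
Besides textbook facts on cusp forms, harmonic polynomials and Bessel
functions, the two proofs quote only the transformation formula of theta series
and the finiteness of the volume and of the number of cusps.
No result of \cite{MS} is used.

Section 2 defines the liftings. Section 3 computes their Fourier expansions,
and Section 4 proves the square integrability. Section 5, which the two main
proofs do not need, identifies the representation generated by the liftings.
This is done in \cite[Section 7]{MS} by evaluating Bessel integrals; we neither
use nor reprove that evaluation.

\section{Theta liftings}

\subsection{Theta series with characteristics}
Let $L$ be a nondegenerate even lattice of signature $(\bp,\bm)$, where we
allow $\bm=0$ for the sake of induction. Put $b=\bp+\bm$,
$\sig(L)=\bp-\bm$, $V=L_\R$, $q(v)=(v,v)/2$ and $G=\OO(V)$.
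Let $L'$ be the dual lattice and $D_L=L'/L$. We write $\varGamma_L$ for the
group of automorphisms of $L$ that lie in the identity component of $G$ and act
trivially on $D_L$.

Fix an orthogonal decomposition $V=V^+\oplus V^-$ into a positive and a
negative definite subspace, with stabilizer $K\subset G$. It gives the
Euclidean norm $\|v\|^2=(v^+,v^+)-(v^-,v^-)$, whose Laplacian we call $\Delta$.
Let $\PP^m(V^+)$ be the space of homogeneous polynomials of degree $m$ in
$v^+$, and $\HH^m(V^+)$ its harmonic subspace, so that
\begin{equation}\label{harmonic}
\PP^m(V^+)=\HH^m(V^+)\oplus\|v^+\|^2\,\PP^{m-2}(V^+).
\end{equation}
For $p\in\PP^m(V^+)$ and $y>0$ we set
\begin{align}
\psi_p(y,v)&=y^{m+\frac{\bp}{2}}
\Bigl[\exp\Bigl(-\frac{\Delta}{8\pi y}\Bigr)p\Bigr](v)\,
e^{-2\pi y\|v^+\|^2}\label{psi}\\
&=(-4\pi)^{-m}\,p(\partial)\bigl[y^{\frac{\bp}{2}}e^{-2\pi y\|v^+\|^2}\bigr].
\label{heat}
\end{align}
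To see that the two expressions agree, compare the terms of degree $m$ in
$u\in V^+$ in the identity
$e^{(u,v)-\|u\|^2/8\pi y}e^{-2\pi y\|v^+\|^2}=e^{-2\pi y\|v^+-u/4\pi y\|^2}$.

Write $\be(t)=e^{2\pi it}$, and let $\tau=x+iy$ lie in the upper half plane
$\mathbb H$. The Weil representation $\rho_L$ is the unitary representation of
$\Mp_2(\Z)$ on $\C[D_L]$ given on the usual generators by
\[
\rho_L(T)\mathfrak e_\gamma=\be(q(\gamma))\mathfrak e_\gamma,\qquad
\rho_L(S)\mathfrak e_\gamma=\frac{\be(-\sig(L)/8)}{\sqrt{|D_L|}}
\sum_{\eta\in D_L}\be(-(\gamma,\eta))\mathfrak e_\eta .
\]
With $w=m+\sig(L)/2$, the theta series with characteristics
$\alpha,\beta\in V$ is
\[
\Theta_L\bigl(\tau,g;\tbinom{\alpha}{\beta};p\bigr)=y^{-w}\sum_{\lambda\in L'}
\psi_p\bigl(y,g^{-1}(\lambda+\beta)\bigr)\,
\be\bigl(\bar\tau q(\lambda+\beta)-(\lambda+\tfrac{\beta}{2},\alpha)\bigr)\,
\mathfrak e_{\lambda}.
\]
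By \cite[Theorem 4.1]{Bo}, every $(M,\phi)\in\Mp_2(\Z)$ satisfies
\begin{equation}\label{transformation}
\Theta_L\bigl(M\tau,g;M\tbinom{\alpha}{\beta};p\bigr)
=\phi(\tau)^{2w}\rho_L(M,\phi)\,
\Theta_L\bigl(\tau,g;\tbinom{\alpha}{\beta};p\bigr).
\end{equation}

\subsection{Lifts of cusp forms}
Fix an integer $k\ge0$ with $\nu=k+\sig(L)/2>\frac32$. Let
$S_\nu(D_L)$ be the space of holomorphic cusp forms of weight $\nu$ and type
$\rho_L$, and take $f=\sum_\gamma f_\gamma\mathfrak e_\gamma\in S_\nu(D_L)$ with
$f_\gamma(\tau)=\sum_{r>0}c(r,\gamma)\be(r\tau)$.
For $p\in\PP^m(V^+)$ put
\begin{equation}\label{integrand}
F_p(\tau)=\sum_{\lambda\in L'}f_\lambda(\tau)\,\be(-\tau q(\lambda))\,
\psi_p(y,g^{-1}\lambda).
\end{equation}
This is the Hermitian product
$y^w\langle f(\tau),\Theta_L(\tau,g;0;\bar p)\rangle$. Hence it has weight
$\nu-w=k-m$ for $\SL_2(\Z)$, and it decays exponentially as $y\to\infty$.
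For $m=k$ we define
\begin{equation}\label{lift}
\vartheta_L(f;p)(g)=\int_{\SL_2(\Z)\backslash\mathbb H}F_p(\tau)\,
\frac{dx\,dy}{y^2}.
\end{equation}
This is the lifting of \cite{MS} for real $p$, extended linearly in $p$.
The vector-valued lifting $\vartheta_L(f)(g)$ is the linear form
$h\mapsto\vartheta_L(f;h)(g)$ on $\HH^k(V^+)$. Its norm
$|\vartheta_L(f)(g)|$ for a $K$-invariant inner product is a function on
$\varGamma_L\backslash G/K$. If $\bp\le1$, then $k\ge2$ and $\HH^k(V^+)=0$, so
there is nothing to prove in that case.

The next lemma is equivalent to \cite[Corollary 4.3]{MS}. Its proof is the
familiar adjointness of the raising and lowering operators, used in a similar
way in \cite[Section 4]{BF}.

\begin{lemma}\label{stokes}
One has $\vartheta_L(f;\|v^+\|^2p)=0$ for every $p\in\PP^{k-2}(V^+)$.
\end{lemma}

\begin{proof}
The function $E=y^{\bp/2}e^{-2\pi y\|v^+\|^2}$ satisfies
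$\Delta E=-8\pi y^2\partial_yE$, so \eqref{heat} gives
$y^2\partial_y\psi_p=-2\pi\psi_{\|v^+\|^2p}$.
The other factors in \eqref{integrand} are holomorphic in $\tau$. Hence
\[
d(F_p\,d\tau)=2\pi F_{\|v^+\|^2p}\,\frac{dx\wedge dy}{y^2}.
\]
Since $F_p$ has weight $2$, the form $F_p\,d\tau$ is $\SL_2(\Z)$-invariant.
It decays at the cusp, and Stokes' theorem gives the lemma.
\end{proof}

\section{Fourier expansions of the liftings}

\subsection{The lattice and the parabolic subgroup at a cusp}\label{cusp}
Suppose $\bp\ge2$. Let $z\in L$ be primitive and isotropic, choose $z'\in L'$
with $(z,z')=1$, and put
\[
L_1=L\cap z^\perp\cap z'^\perp,\qquad V_1=(L_1)_\R,\qquad G_1=\OO(V_1),\qquad
\Lambda=(L'\cap z^\perp)/\Z z .
\]
We write $v_{L_1}$ for the orthogonal projection of $v$ to $V_1$. If
$v\in z^\perp$, then $v=v_{L_1}+(v,z')z$. Thus $L\cap z^\perp=L_1\oplus\Z z$.
As this is a direct summand of the group $L$, the map $\eta\mapsto\eta_{L_1}$
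sends $\Lambda$ onto $L_1'$. Its kernel $I=(L'\cap\Q z)/\Z z$ is an isotropic
subgroup of $D_L$, with $I^\perp=\Lambda/L_1$ and $I^\perp/I=D_{L_1}$.

Consider the map $\C[D_L]\to\C[D_{L_1}]$ that sends $\mathfrak e_\gamma$ to
$\mathfrak e_{\gamma+I}$ if $\gamma\in I^\perp$, and to $0$ otherwise.
It commutes with $T$. It also commutes with $S$, by the orthogonality of the
characters of $I$ and $|D_L|=|I|^2|D_{L_1}|$. So it sends $f$ to a form
$f_{L_1}\in S_\nu(D_{L_1})$, whose components are
\begin{equation}\label{descent}
(f_{L_1})_\lambda=\sum_{\eta\in\Lambda,\ \eta_{L_1}=\lambda}f_\eta
\qquad(\lambda\in L_1').
\end{equation}
Since $\sig(L_1)=\sig(L)$, the pair $(L_1,f_{L_1})$ has the same $k$ as $(L,f)$.

The stabilizer $P_z\subset G$ of $\R z$ consists of the elements
$g=n_z(u)m_z(a,g_1)$ with $u\in V_1$, $a\in\R^\times$ and $g_1\in G_1$. Here
\[
n_z(u)v=v+(v,z)u-(v,u)z-q(u)(v,z)z,
\]
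and $m_z(a,g_1)$ acts by $a$ on $z$, by $g_1$ on $V_1$, and by $a^{-1}$ on
$z'-q(z')z$.

Let $W=W^+\oplus W^-$ be the orthogonal complement of $z^+$ and $z^-$, and put
$z^*=(z^+-z^-)/\|z\|^2$. The map $v\mapsto v_W=v-(v,z^*)z$ is an isomorphism of
quadratic spaces from $V_1$ to $W$. We use it to give $V_1$ the decomposition,
and hence the norm, with which the liftings for $L_1$ are formed.
For $g$ as above and $\lambda\in L_1'$ we abbreviate
\[
A=\frac{a}{\|z^+\|},\qquad \tilde u=u+ag_1(z^*)_{L_1},\qquad
\mu=\mu(\lambda)=(g_1^{-1}\lambda)_W .
\]
If $\eta\in L'\cap z^\perp$, $\lambda=\eta_{L_1}$ and $t\in\R$, the definitions
give
\begin{equation}\label{line}
g^{-1}(\eta+tz)=\mu+a^{-1}(t+t_\eta)z,\qquad
t_\eta=(\eta,z')+(\lambda,\tilde u).
\end{equation}

\subsection{Unfolding by a Fourier series on a torus}
Fix $p\in\PP^k(V^+)$ and $g\in G$. For $n\ge0$ put
\[
B_n(\tau)=\sum_{\eta\in\Lambda}f_\eta(\tau)\,\be(-\tau q(\eta))
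\int_\R\psi_p\bigl(y,g^{-1}(\eta+tz)\bigr)\,\be(-nt)\,dt .
\]

\begin{proposition}\label{unfolding}
One has
\[
\vartheta_L(f;p)(g)=\int_{\SL_2(\Z)\backslash\mathbb H}B_0(\tau)\frac{dx\,dy}{y^2}
+2\sum_{n\ge1}\int_0^\infty\!\!\int_0^1B_n(\tau)\frac{dx\,dy}{y^2}.
\]
\end{proposition}

\begin{proof}
For $s,t\in\R$ consider
\begin{align*}
\Phi\bigl(\tau;\tbinom st\bigr)
&=y^\nu\bigl\langle f(\tau),
\Theta_L\bigl(\tau,g;\tbinom{sz}{tz};\bar p\bigr)\bigr\rangle\\
&=\sum_{\lambda\in L'}f_\lambda(\tau)\,
\be\bigl(s(\lambda,z)-\tau q(\lambda+tz)\bigr)\,
\psi_p\bigl(y,g^{-1}(\lambda+tz)\bigr).
\end{align*}
As $z\in L$ is isotropic, this is a smooth function of
$\binom st\in\R^2/\Z^2$. Expand it as
$\sum_\xi\Phi_\xi(\tau)\be\bigl(\xi\binom st\bigr)$, over row vectors
$\xi\in\Z^2$. By \eqref{transformation} we have
$\Phi\bigl(M\tau;M\binom st\bigr)=\Phi\bigl(\tau;\binom st\bigr)$, that is,
\[
\Phi_\xi(M\tau)=\Phi_{\xi M}(\tau)\qquad(M\in\SL_2(\Z)).
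\]
Moreover $\Phi_{(0,n)}=B_n$. Indeed the integral over $s$ keeps the terms with
$(\lambda,z)=0$, and the sum over $\Z z$ turns the integral over $t\in\R/\Z$
into one over $\R$.

Every nonzero $\xi$ is $(0,n)M$ for a unique $n\ge1$ and a unique
$M\in\varGamma_\infty\backslash\SL_2(\Z)$, where $\varGamma_\infty$ is
generated by $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$.
Setting $s=t=0$, we get
\[
F_p(\tau)=B_0(\tau)+\sum_{n\ge1}\
\sum_{M\in\varGamma_\infty\backslash\SL_2(\Z)}B_n(M\tau).
\]
The sum $\sum_\xi|\Phi_\xi(\tau)|$ is bounded by a constant times the
$C^4$-norm of $\Phi(\tau;\cdot)$. This norm decays exponentially as
$y\to\infty$, since $f$ does and the derivatives of $\Theta_L$ in $s,t$ grow at
most polynomially. So we may integrate term by term and unfold. The factor $2$
appears because $-1$ acts trivially on $\mathbb H$.
\end{proof}

\subsection{The expansion}
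Let $v_1=(v,z^+)/\|z^+\|$ be the coordinate along the first summand of
$V^+=\R z^+\oplus W^+$. Modulo $\|v^+\|^2$, the squared norm on $W^+$ is
congruent to $-v_1^2$. Hence \eqref{harmonic} for $W^+$ shows that the
polynomials
\begin{equation}\label{spanning}
v_1^{k-l}h,\qquad 0\le l\le k,\quad h\in\HH^l(W^+),
\end{equation}
span $\PP^k(V^+)$ modulo $\|v^+\|^2$. The following theorem therefore describes
every component of $\vartheta_L(f)$.

\begin{theorem}\label{fourier}
Suppose $\bp\ge2$. Let $p\in\PP^k(V^+)$ be congruent to $v_1^{k-l}h$ modulo
$\|v^+\|^2$, where $h\in\HH^l(W^+)$, and put $\sigma=l+\frac{\bp-3}{2}$.
Then at $g=n_z(u)m_z(a,g_1)$ the value $\vartheta_L(f;p)(g)$ is
\begin{multline*}
\delta_{kl}\frac{|A|}{\sqrt2}\,\vartheta_{L_1}(f_{L_1};h)(g_1)
+\frac{(-i\sgn a)^{k-l}|A|^{k+\frac{\bp-1}{2}}}{2^{k+\frac{\bp}{2}-3}}\\
\times\sum_{\lambda\in L_1',\ q(\lambda)>0}C(\lambda)\,
\be\bigl((\lambda,\tilde u)\bigr)\,
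\frac{h(\mu^+)}{\|\mu^+\|^\sigma}\,K_\sigma\bigl(2\pi|A|\,\|\mu^+\|\bigr),
\end{multline*}
where
\[
C(\lambda)=\sum_{n\ge1}n^{k+\bp-3}
\sum_{\eta\in\Lambda,\ n\eta_{L_1}=\lambda}
\be\bigl(n(\eta,z')\bigr)\,c\bigl(q(\lambda)/n^2,\eta\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{stokes} we may take $p=v_1^{k-l}h$. At the point \eqref{line} we
have $v_1=(t+t_\eta)/A$, and by \eqref{heat} the function $\psi_p$ factors as
\[
(-4\pi)^{l-k}\,\partial_{v_1}^{k-l}\bigl[y^{\frac12}e^{-2\pi yv_1^2}\bigr]
\cdot\psi_h(y,\mu).
\]
Here $\psi_h(y,\mu)=y^{\sigma+1}h(\mu^+)e^{-2\pi y\|\mu^+\|^2}$ is the function
\eqref{psi} for $W$ and the harmonic polynomial $h$. The integral in $B_n$ is
thus the Fourier transform of a derivative of a Gaussian, and equals
\begin{equation}\label{gauss}
\frac{|A|}{\sqrt2}\Bigl(\frac{-inA}{2}\Bigr)^{k-l}\be(nt_\eta)\,
e^{-\pi n^2A^2/2y}\,\psi_h(y,\mu).
\end{equation}
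For $n=0$ this is $\delta_{kl}|A|\psi_h(y,\mu)/\sqrt2$. By \eqref{descent},
the integral of $B_0$ is then the first term of the theorem.

Let $n\ge1$. We have
$\int_0^1f_\eta(\tau)\be(-\tau q(\eta))\,dx=c(q(\eta),\eta)$, which is zero
unless $q(\eta)>0$. The integral over $y$ is
\[
\int_0^\infty y^{\sigma}e^{-2\pi y\|\mu^+\|^2-\pi n^2A^2/2y}\,\frac{dy}{y}
=2\Bigl(\frac{n|A|}{2\|\mu^+\|}\Bigr)^{\sigma}
K_\sigma\bigl(2\pi n|A|\,\|\mu^+\|\bigr).
\]
So the pair $(n,\eta)$ contributes to Proposition \ref{unfolding} the factor in
front of the series in the theorem, times
\begin{equation}\label{uncollected}
n^{k+\frac{\bp-3}{2}}\,c(q(\eta),\eta)\,\be(nt_\eta)\,
\frac{h(\mu^+)}{\|\mu^+\|^\sigma}\,K_\sigma\bigl(2\pi n|A|\,\|\mu^+\|\bigr),
\qquad\mu=\mu(\eta_{L_1}).
\end{equation}
These terms are absolutely summable, because $c(r,\eta)\ll r^{\nu/2}$ and
because $q(\eta)>0$ forces $\|\mu\|\le\sqrt2\|\mu^+\|$. This justifies the
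termwise integration in $y$. Finally we collect the pairs with
$n\eta_{L_1}=\lambda$. The function $h(\mu^+)/\|\mu^+\|^\sigma$ is homogeneous
of degree $\frac{3-\bp}{2}$, so replacing $\mu$ by $\mu(\lambda)/n$ produces a
second factor $n^{\frac{\bp-3}{2}}$.
\end{proof}

\begin{remark}\label{compare}
In \cite[Section 5]{MS} the index $l$ is called $k_1$, and the basis element
$h_\kappa^{\bp}$ is taken to be $2^{k-l}/(k-l)!$ times the harmonic projection
of $v_1^{k-l}h$. Multiplying by this constant gives \cite[Theorem 5.4]{MS},
except that the power of $n$ is printed there as $n^{k+(\bp-3)/2}$.
The last display of the proof in \cite{MS} agrees with \eqref{uncollected}; the
second factor $n^{(\bp-3)/2}$ is lost when the terms are collected.
\end{remark}

\section{The square integrability}
In this section $\bp\ge2$. We write $\vartheta_L$ and $\vartheta_{L_1}$ for
$\vartheta_L(f)$ and $\vartheta_{L_1}(f_{L_1})$. Implied constants never depend
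on $g$ or on the summation variable $\lambda$.

\subsection{An estimate at a shortest vector}
Define a function on $\varGamma_L\backslash G/K$ by
\[
\hgt_L(g)=\max\Bigl\{1,\ \max_{0\ne\lambda\in L}\|g^{-1}\lambda\|^{-1}\Bigr\},
\]
and for a primitive isotropic $z\in L$ put
\[
\Omega_z=\bigl\{g\in P_z\bigm|\hgt_L(g)=\|g^{-1}z\|^{-1}>1\bigr\}.
\]
Let $\Xi\subset V$ be a subgroup whose nonzero elements have length at least
$\epsilon$. Comparing volumes of balls, we see that at most $(1+2R/\epsilon)^b$
of its elements have length $\le R$. Hence
\begin{equation}\label{packing}
\sum_{v\in\Xi}e^{-\|v\|}\le\text{a constant depending only on $\epsilon$ and $b$.}
\end{equation}

\begin{proposition}\label{estimate}
{\rm (i)} The function $|\vartheta_L|$ is bounded on the set where $\hgt_L=1$.

\noindent
{\rm (ii)} Let $g=n_z(u)m_z(a,g_1)\in\Omega_z$ and $Y=\hgt_L(g)$. Then
\[
\hgt_{L_1}(g_1)\le2Y\qquad\text{and}\qquad
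1+|\vartheta_L(g)|\asymp1+Y\,|\vartheta_{L_1}(g_1)| .
\]
\end{proposition}

\begin{proof}
(i) Put $v=g^{-1}\lambda$. For $y\ge\sqrt3/2$ the term of index $\lambda$ in
\eqref{integrand} is
\[
\ll|f_\lambda(\tau)|\,y^{k+\frac{\bp}{2}}(1+\|v\|)^ke^{-\pi y\|v\|^2}
\ll|f(\tau)|\,y^{k+\frac{\bp}{2}}e^{-\|v\|}.
\]
Since $|D_L|L'\subset L$, we can apply \eqref{packing} to $g^{-1}L'$ with
$\epsilon=1/|D_L|$. Now integrate over the standard fundamental domain.

(ii) The first inequality is Hermite's argument. Let $0\ne\lambda\in L_1$, and
choose $t\in\Z$ with $|t+t_\lambda|\le\frac12$. The two summands in
\eqref{line} are orthogonal for the Euclidean norm, and $\|a^{-1}z\|=1/Y$ is
the minimum of $g^{-1}L$. Hence
\[
Y^{-2}\le\|g^{-1}(\lambda+tz)\|^2\le\|\mu(\lambda)\|^2+\tfrac14Y^{-2}.
\]
Thus $\|\mu(\lambda)\|\ge1/(2Y)$, and $\hgt_{L_1}(g_1)\le2Y$. It also follows
that \eqref{packing} applies to $\Xi=\{Y\mu(\lambda)\mid\lambda\in L_1'\}$ with
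$\epsilon=1/(2|D_{L_1}|)$.

Next consider the series in Theorem \ref{fourier}, where now $|A|=\sqrt2\,Y$.
The positive values of $q$ on $L_1'$ are bounded away from zero. So for
$q(\lambda)>0$ the number $r=\|\mu^+\|$ satisfies
\[
r^2\ge2q(\lambda)\gg1,\qquad\|\mu\|\le\sqrt2\,r .
\]
For the same reason only $n\ll q(\lambda)^{1/2}$ occur in $C(\lambda)$, so
$C(\lambda)$ grows at most polynomially in $r$. As $K_\sigma(t)\ll e^{-t}$ for
$t\gg1$, the term of index $\lambda$, including the power of $|A|$ in front, is
\[
\ll(Yr)^N e^{-2\sqrt2\,\pi Yr}\ll e^{-Y\|\mu\|}
\]
for some constant $N$. By \eqref{packing} we conclude that
\[
\vartheta_L(f;v_1^{k-l}h)(g)=\delta_{kl}\,Y\,\vartheta_{L_1}(f_{L_1};h)(g_1)+O(1).
\]
Let $h$ run through a basis of each $\HH^l(W^+)$. The polynomials
\eqref{spanning} span $\PP^k(V^+)$ modulo $\|v^+\|^2$, so \eqref{harmonic} and
Lemma \ref{stokes} give the second assertion.
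\end{proof}

\subsection{Induction on the lattice}
We use two classical facts (see \cite[\S\S13 and 15]{Bl}): the quotient
$\varGamma_L\backslash G$ has finite volume, and $\varGamma_L$ has finitely
many orbits on the primitive isotropic vectors of $L$. For the first, note that
$\bp\ge2$, so either $b\ge3$ or $G$ is compact.

\begin{theorem}\label{square}
Let $f\in S_\nu(D_L)$. Then $\vartheta_L(f)$ fails to be square integrable on
$\varGamma_L\backslash G$ if and only if $L$ has signature $(3,1)$ and
$\vartheta_{L_1}(f_{L_1})\ne0$ for the lattice $L_1$ attached to some primitive
isotropic vector of $L$.
\end{theorem}

In signature $(3,1)$ the lattice $L_1$ is positive definite of rank $2$, and
$\HH^k(W^+)$ is spanned by $(v_2\pm iv_3)^k$ in orthonormal coordinates. So the
exception is the one in \cite[Theorem 6.4]{MS}.

\begin{proof}
Suppose $\hgt_L(g)>1$, and let $g^{-1}\lambda$ be a shortest nonzero vector of
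$g^{-1}L$. Then $\lambda$ is primitive. It is also isotropic, because the
integer $(\lambda,\lambda)$ has absolute value at most
$\|g^{-1}\lambda\|^2<1$. Since $G=P_zK$, the set where $\hgt_L>1$ is therefore
covered by finitely many sets $\varGamma_L\Omega_zK$.

The formulas in Section \ref{cusp} show that $n_z(L_1)$ and
$m_z(1,\varGamma_{L_1})$ lie in $\varGamma_L$ and preserve $\Omega_z$. On right
$K$-invariant functions, the Haar measure of $G$ is the left Haar measure
$|a|^{2-b}\,du\,d^\times a\,dg_1$ of $P_z$, and on $\Omega_z$ we have
$|a|=\|z\|Y$. For $s\ge0$ put
\[
J_L(s)=\int_{\varGamma_L\backslash G}|\vartheta_L(g)|^2\,\hgt_L(g)^{-s}\,dg .
\]
Proposition \ref{estimate} and the finiteness of the volume give
\begin{equation}\label{recursion}
J_L(s)\ll1+\sum_z\int_{\varGamma_{L_1}\backslash G_1}|\vartheta_{L_1}(g_1)|^2
\int_{\hgt_{L_1}(g_1)/2}^\infty Y^{4-b-s}\,\frac{dY}{Y}\,dg_1 ,
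\end{equation}
where the sum is finite. In particular $J_L(s)<\infty$ if $L$ is anisotropic,
or if every $\vartheta_{L_1}$ is zero.

We claim that $J_L(s)<\infty$ unless $s=0$ and the signature is $(3,1)$, and
argue by induction on $\bp$. We may assume that $L$ is isotropic, so that
$\bm\ge1$. If $\bp=2$, then $k\ge\nu-\frac12>1$ and $W^+$ is a line. Hence
$\HH^k(W^+)=0$ and every $\vartheta_{L_1}$ is zero. If $\bp\ge3$, then
$s+b-4>0$ outside the excluded case, and \eqref{recursion} reads
\[
J_L(s)\ll1+\sum_zJ_{L_1}(s+b-4).
\]
The right-hand side is finite by induction, as the exponent is positive.
Taking $s=0$, we obtain the square integrability in all the asserted cases.

Conversely, let the signature be $(3,1)$ and let $\vartheta_{L_1}\ne0$ for some
$z$. Put $U=\{g\in G\mid\|g^{-1}z\|<1\}$. If $g\in U$ and
$\lambda\in L\setminus\Z z$, then $\|g^{-1}\lambda\|>1$. Indeed, either
$1\le|(\lambda,z)|\le\|g^{-1}\lambda\|\,\|g^{-1}z\|$, or
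$\lambda\in L_1\oplus\Z z$ and $(\lambda,\lambda)\ge2$. Hence $U=\Omega_zK$,
and an element $\gamma\in\varGamma_L$ with $\gamma U\cap U\ne\emptyset$ lies in
$P_z$. As $\OO(L_1)$ is finite, $n_z(L_1)$ has finite index in
$\varGamma_L\cap P_z$. The lower bound in Proposition \ref{estimate} (ii) now
gives
\[
1+J_L(0)\gg\int_{G_1}|\vartheta_{L_1}(g_1)|^2\,dg_1\int_1^\infty\frac{dY}{Y}
=\infty .\qedhere
\]
\end{proof}

\section{The archimedean representation}
Suppose $\bp\ge2$ and $\bm\ge1$, so that $k+\bp>2$. Let $\mathcal I$ be the
$(\mathfrak g,K)$-module of smooth $K$-finite functions $\varphi$ on the cone
$\{v\ne0\mid q(v)=0\}$ that satisfy
$\varphi(tv)=(\sgn t)^k|t|^{2-k-\bp}\varphi(v)$ for $t\in\R^\times$.
Its $K$-types have multiplicity one. Since $\nu>1$, Howe and Tan
\cite[Sections 2 and 3]{HT} show that $\mathcal I$ has an irreducible submodule
$\Pi=\Pi^{\bp,\bm}_{k,0}$ with the $K$-types
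\begin{equation}\label{ktypes}
\HH^m(V^+)\boxtimes\HH^n(V^-),\qquad m-n\in k+2\Z_{\ge0}.
\end{equation}
The following argument is a standard one in the local theta correspondence
(compare \cite{Ho}), written in terms of the functions $\psi_p$.

\begin{proposition}
If $\vartheta_L(f)\ne0$, then its components generate a
$(\mathfrak g,K)$-module isomorphic to $\Pi$.
\end{proposition}

\begin{proof}
Define $\psi_p$ by \eqref{psi} for every $p$ that is homogeneous of degree $m$
in $v^+$ and of degree $n$ in $v^-$. Let $\mathcal S_j$ be the span of those
$\psi_p$ with $m-n=j$. For orthonormal coordinates $s$ on $V^+$ and $t$ on
$V^-$, the definition gives
\begin{align*}
\partial_s\psi_p&=-4\pi\psi_{sp},&
s\psi_p&=y^{-1}\psi_{sp}+(4\pi)^{-1}\psi_{\partial_sp},\\
\partial_t\psi_p&=\psi_{\partial_tp},&
t\psi_p&=\psi_{tp}+(4\pi y)^{-1}\psi_{\partial_tp}.
\end{align*}
Hence $(s\partial_t+t\partial_s)\psi_p
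=(4\pi)^{-1}\psi_{\partial_s\partial_tp}-4\pi\psi_{stp}$, and $\mathcal S_j$ is
a $(\mathfrak g,K)$-module for the action on $v$. With $\Delta^-$ the Laplacian
of $V^-$, the computation in Lemma \ref{stokes} now gives
\[
y^2\partial_y\psi_p=-2\pi\psi_{\|v^+\|^2p}+(8\pi)^{-1}\psi_{\Delta^-p}.
\]
So $\mathcal Q=\mathcal S_k/y^2\partial_y\mathcal S_{k-2}$ is a
$(\mathfrak g,K)$-module. By \eqref{harmonic} and induction on the degree, it
is spanned by the $\psi_p$ with $p\in\HH^{k+n}(V^+)\otimes\PP^n(V^-)$, $n\ge0$.
Its $K$-types are therefore among \eqref{ktypes}, each occurring at most once.

Every $\psi\in\mathcal S_j$ satisfies
$\psi(y,v)=y^{(j+\bp)/2}\psi(1,\sqrt y\,v)$. As $k+\bp>2$, the integral
$\int_0^\infty\psi(y,v)y^{-2}dy$ defines a homomorphism
$\mathcal S_k\to\mathcal I$ that vanishes on $y^2\partial_y\mathcal S_{k-2}$.
For $h\in\HH^k(V^+)$ it sends $\psi_h$ to a nonzero multiple of
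$h(v^+)\|v^+\|^{2-2k-\bp}$, which lies in $\Pi$ by multiplicity one. Its image
thus contains $\Pi$, and comparison of $K$-types gives $\mathcal Q\simeq\Pi$.

Finally, \cite[Theorem 4.1]{Bo} gives \eqref{transformation} for all these $p$,
with $w=m-n+\sig(L)/2$. So \eqref{integrand} and \eqref{lift} define a
$(\mathfrak g,K)$-homomorphism
$\mathcal S_k\to C^\infty(\varGamma_L\backslash G)$. By Stokes' theorem, exactly
as in Lemma \ref{stokes}, it factors through the irreducible module
$\mathcal Q$.
\end{proof}

\begin{thebibliography}{LZZ}

\bibitem[Bo]{Bo} R.~E. Borcherds,
\emph{Automorphic forms with singularities on Grassmannians},
Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bl]{Bl} A. Borel,
\emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[BF]{BF} J.~H. Bruinier and J. Funke,
\emph{On the injectivity of the Kudla--Millson lift and surjectivity of the
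Borcherds lift}, arXiv:math/0606178.

\bibitem[Ga]{Ga} W.~T. Gan,
\emph{Automorphic forms and the theta correspondence}, arXiv:2303.14918.

\bibitem[Ho]{Ho} R. Howe,
\emph{On some results of Strichartz and of Rallis and Schiffman},
J. Funct. Anal. \textbf{32} (1979), 297--303.

\bibitem[HT]{HT} R. Howe and E.-C. Tan,
\emph{Homogeneous functions on light cones: the infinitesimal structure of some
degenerate principal series representations},
Bull. Amer. Math. Soc. \textbf{28} (1993), 1--74.

\bibitem[KY]{KY} H.~H. Kim and T. Yamauchi,
\emph{On explicit Fourier expansions of theta lifts to $\mathrm{SO}(3,n+1)$
arising from elliptic newforms of level one}, arXiv:2606.05549.

\bibitem[Ku]{Ku} S. Kudla,
\emph{Another product for a Borcherds form}, arXiv:1402.0443.

\bibitem[LZZ]{LZZ} Y. Li, M. Zhang and R. Zuffetti,
\emph{An adelic approach to the Kudla--Millson lifts over totally real number
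fields}, arXiv:2609.12148.

\bibitem[MS]{MS} T. Miyazaki and Y. Saito,
\emph{Theta lifts to certain cohomological representations of indefinite
orthogonal groups}, arXiv:2307.02926.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger,
\emph{Spectral decomposition and Eisenstein series},
Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

\bibitem[Od]{Od} T. Oda,
\emph{On modular forms associated with indefinite quadratic forms of signature
$(2,n-2)$}, Math. Ann. \textbf{231} (1977), 97--144.

\bibitem[Ra]{Ra} S. Rallis,
\emph{On the Howe duality conjecture},
Compositio Math. \textbf{51} (1984), 333--399.

\bibitem[RS]{RS} S. Rallis and G. Schiffmann,
\emph{On a relation between $\widetilde{\SL}_2$ cusp forms and cusp forms on
tube domains associated to orthogonal groups},
Trans. Amer. Math. Soc. \textbf{263} (1981), 1--58.

\bibitem[We]{We} A. Weil,
\emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques},
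Acta Math. \textbf{113} (1965), 1--87.

\bibitem[Ya]{Ya} S. Yamana,
\emph{L-functions and theta correspondences},
Invent. Math. \textbf{196} (2014), 651--732.

\end{thebibliography}

\end{document}
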